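\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Utilitarian Elections with Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When voting is voluntary and costly, majority rule between two alternatives is known to maximize utilitarian welfare in large elections. We extend this conclusion to any number of alternatives, without transfers. If ballots are score vectors of bounded Euclidean length and each alternative receives a random head start, every equilibrium is asymptotically utilitarian. No finite ballot has this property with $m\ge3$ alternatives: the best rule with $K$ possible ballots has a worst-case loss of order $K^{-1/(m-2)}$. Under aggregate uncertainty, the conclusion can fail for every rule, even with two alternatives.
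\end{abstract}

\section{Introduction}

A ballot records what a citizen wants but not how badly she wants it. A majority that is nearly indifferent can therefore outvote a minority for which much is at stake. When there are two alternatives, this objection to elections has a well-known answer. Voting takes time, so those who care more are more likely to show up. Ledyard (1984) and Krishna and Morgan (2011, 2015) show that in a large election this self-selection can be exact. A citizen's probability of voting becomes proportional to her stake, and majority rule selects the alternative with the larger sum of utilities.

Many decisions offer more than two options, and there the argument breaks down. Voters desert an alternative that they expect to lose, so the contest may be fought between two inferior ones. Moreover, a citizen now has a separate stake in each pair of alternatives but only one turnout decision with which to express them. The known remedies charge voters money. Pointing to the multiplicity of voting equilibria, Eguia et al.\ (2023) conclude that ``to implement utilitarianism in settings with several candidates, we must consider mechanisms with transfers.''

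This leaves a basic question: can a single round of voting, without money and without knowledge of the distribution of preferences, be utilitarian when there are three or more alternatives? We show that it can, and that the answer turns on the shape of the ballot.

An example conveys the idea. A town will build a library, a park, or a pool. Half of its citizens are like Dora, whose utilities from these projects are $(1,\frac23,0)$. The other half have utilities $(0,\frac23,1)$, so the park is the utilitarian choice. A second town is identical except that everyone values the park at $\frac13$, which makes it the worst project. Voting costs are uniform on $[0,1]$. A ballot $b$ gives the projects scores that sum to zero. Suppose for the moment that it changes each project's chance of winning by $\pi$ times that project's score, for a small $\pi>0$.

Under the Borda rule, Dora's best ballot is $(1,0,-1)$. It is worth $\pi$ to her, so she votes with probability $\pi$. Her counterpart in the second town does exactly the same. The two towns generate the same returns although they should make different choices.

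Now let a voter cast any scores whose squares sum to at most one. Net of their mean, Dora's utilities are $y=(4,1,-5)/9$. Her behavior has two parts:
\begin{itemize}
\item her best ballot is $y/|y|$, which reveals the direction of her preferences;
\item she votes with probability $\pi|y|$, which reveals their length.
\end{itemize}
Her expected ballot is the product, $\pi y$. Expected ballots average to $\pi(-1,2,-1)/18$ in the first town and to the opposite vector in the second, so the tally ranks the park correctly in both.

The example takes a voter's influence as given. In equilibrium, influence is endogenous, differs across alternatives, and is negligible for an alternative that nobody expects to win. We handle this by adding a random head start to each alternative's total before the highest total is declared the winner. We call the resulting rule \emph{spherical voting}. Informally, Theorems \ref{thm:main} and \ref{thm:finite} say the following.

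\begin{quote}
\textbf{Main Result.} \emph{With any number of alternatives, every equilibrium of spherical voting is utilitarian in the limit of a large electorate. With three or more alternatives, no rule with a fixed finite number of ballots offers this guarantee.}
\end{quote}

The positive half holds uniformly over all independent distributions of preferences, identical or not, and over all equilibria, symmetric or not. The negative half covers ranked, approval and graded ballots, however they are counted, and it identifies the exact rate at which the loss falls with the number of ballots. We also show that the sphere is the only symmetric shape that works in our scoring rule. Finally, independence cannot be dropped. Under aggregate uncertainty there are two-alternative environments in which no equilibrium of any rule is close to utilitarian.

Section \ref{sec:model} sets up the model and Section \ref{sec:main} analyzes spherical voting. Section \ref{sec:round} explains why other ballots fail. Section \ref{sec:ext} treats unequal costs and aggregate uncertainty, and Section \ref{sec:conc} concludes. All proofs are in the Appendix.

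\paragraph{Related Literature:} The welfare analysis of costly voting has concentrated on two alternatives. Besides the papers above, B\"orgers (2004) compares voluntary with compulsory voting, and Gr\"uner and Tr\"oger (2019) find the optimal binary rule for a designer who knows the distribution of preferences. The principle that turnout is proportional to stakes is Ledyard's, and we use it throughout. With more alternatives, Palfrey (1989) and Myerson (2002) study the coordination failures of familiar rules when voting is free. Arzumanyan and Polborn (2017) and Xefteris (2019) study plurality rule when it is costly. To our knowledge, no earlier work gives a utilitarian one-round rule without transfers for three or more alternatives.

Quadratic budgets for voting go back to Hylland and Zeckhauser (1980). Goeree and Zhang (2017) and Lalley and Weyl (2018) study quadratic prices in binary decisions, where the parallel with turnout costs is familiar. The closest result to ours is that of Eguia et al.\ (2023). They sell positive and negative votes at a quadratic price and select the winner by a logit lottery. They prove that symmetric equilibria are asymptotically efficient for i.i.d.\ utilities with distinct means and a support condition. We take two ideas from them: that the outcome should be a smooth function of the tally, and that negative votes keep the best alternative from being deserted. Our rule replaces their payments by the cost of turning out, and our guarantee needs none of those distributional or symmetry restrictions.

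Our lower bound for finite ballots is related to work on the communication needed for welfare approximation (Mandal, Shah, and Woodruff, 2020), where voters are not strategic. Our last result is related to the distortions that aggregate uncertainty creates under majority rule (Myatt, 2015) and under quadratic voting (Weyl, 2017). Those papers analyze particular rules, whereas our result applies to all of them.

\section{Model}\label{sec:model}

\subsection{Setup}

\paragraph{The Electorate.} Citizens $i=1,\dots,n$ choose one of $m\ge2$ alternatives. Citizen $i$ privately observes her utilities $u_i\in[0,1]^m$ and her voting cost $c_i\ge0$. If alternative $a$ wins, her payoff is $u_{ia}-c_i$ if she voted and $u_{ia}$ if she abstained.

\begin{assumption}\label{as:ind}
The variables $u_1,\dots,u_n,c_1,\dots,c_n$ are independent. Each $u_i$ has a distribution $F_i$, and each $c_i$ has the same distribution function $G$, which has bounded support.
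\end{assumption}

We call $(F_1,\dots,F_n)$ the \emph{electorate}. It is common knowledge among the citizens. It may consist of point masses, in which case only costs are private.

\begin{assumption}\label{as:cost}
As $c\downarrow0$, $G(c)/c$ converges to some $g\in(0,\infty)$.
\end{assumption}

This holds whenever costs have a density that is continuous and positive at zero. We measure the speed of convergence by
\[
\omega(s):=\sup_{0<c\le s}\left|\frac{G(c)}{gc}-1\right|.
\]
We hold $m$ and $G$ fixed throughout.

\paragraph{Voting Rules.} A \emph{rule} for $n$ citizens gives each citizen a compact metric space of ballots. Citizens simultaneously cast a ballot or abstain, and a Borel function maps their actions to a lottery over alternatives. Abstention is an isolated action. All ballots cost the same, and there are no transfers. A rule is \emph{anonymous} if all citizens have the same ballots and the outcome does not depend on who took which action. It is \emph{continuous} if its outcome function is, as is automatic with finitely many ballots.

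\paragraph{Solution Concept.} An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed or asymmetric. We use no refinement.

\begin{proposition}\label{prop:exist}
A continuous rule has an equilibrium in every electorate. If the rule is anonymous with finitely many ballots and $F_1=\dots=F_n$, it has a symmetric equilibrium.
\end{proposition}

\subsection{Utilitarian Rules}

Let $\bar u:=\frac1n\sum_i\E u_i$ be the vector of average utilities. If alternative $a$ wins with probability $Q_a$ in an equilibrium, the \emph{loss} of that equilibrium is
\[
\max_a\bar u_a-Q\cdot\bar u .
\]
The \emph{worst-case loss} of a rule is the supremum of the loss over all electorates and all equilibria.

\begin{definition}
A sequence of rules, one for each $n$, is \emph{utilitarian} if each rule has an equilibrium in every electorate and the worst-case loss tends to zero.
\end{definition}

The definition reflects a designer who knows the number of citizens but nothing about their preferences, and who cannot choose the equilibrium. It implies that an alternative whose average utility exceeds all others by a fixed margin wins with probability tending to one.

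\section{Turnout as a Measure of Intensity}\label{sec:main}

\subsection{Spherical Ballots}

Let $H:=\{b\in\R^m:\sum_ab_a=0\}$ and let $|\cdot|$ be the Euclidean norm. The \emph{scoring rule} $(B,t)$ is specified by a nonempty compact subset $B$ of the unit ball of $H$ and a number $t\ge1$. Each voter casts a ballot $b_i\in B$, and we set $b_i=0$ for a citizen who abstains. After the vote, numbers $\xi_1,\dots,\xi_m$ are drawn independently and uniformly from $[0,1]$. The winner is the alternative that maximizes
\[
\sum_ib_{ia}+t\,\xi_a .
\]
An alternative that leads all others by $t$ points wins for sure. Scoring rules are anonymous and continuous.

\begin{definition}
\emph{Spherical voting} is the scoring rule in which $B$ is the unit ball of $H$ and $t=n^{2/5}$.
\end{definition}

The rule depends on neither the electorate nor $G$. It needs only a rough count of the citizens, since any exponent strictly between $1/3$ and $1/2$ would serve.

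\subsection{Main Result}

\begin{theorem}\label{thm:main}
Spherical voting is utilitarian for every $m\ge2$. More precisely, there is a constant $C$, depending only on $m$, such that its worst-case loss is at most
\[
\frac{C}{g}\,n^{-1/5}+2\,\omega\big(Cn^{-2/5}\big)
\]
for all sufficiently large $n$.
\end{theorem}

The guarantee extends to realized welfare net of voting costs. Uniformly over electorates and equilibria, the expected average payoff comes within $o(1)$ of $\E\max_a\frac1n\sum_iu_{ia}$, which is what a fully informed planner would achieve without an election.

The argument has three parts. First, the head starts make a ballot's effect nearly linear. Let $P_{aj}$ be the density of a tie for first place between $a$ and $j$, with totals measured in units of $t$. A citizen with utilities $u$ gains about $b\cdot Lu/t$ from ballot $b$, where
\[
(Lu)_a=\sum_{j\ne a}P_{aj}(u_a-u_j).
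\]
As in the example, she points her ballot along $Lu$ and votes with probability proportional to $|Lu|$. Her expected ballot is therefore proportional to $Lu$. The matrix $L$ is endogenous, but it is the same for everyone, so the expected tally is approximately proportional to $L\bar u$.

Second, the best alternative stays in contention. Its coordinate of $L\bar u$ is nonnegative whatever $L$ may be, so its expected total is roughly zero or more. It could be out of reach only if the leader's total were about $t$ or higher. But totals sum to zero, and voters do not spend points against alternatives that are already out of reach. A lead of that size would leave no alternative to carry the offsetting negative total.

Third, an alternative in contention cannot be much better than the likely winner. If it were, the ties between them would give it an expected total of order $n/t$ times the utility gap. Its expected total is at most $t$, so the gap is of order at most $t^2/n$.

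These steps explain the range of exponents. The third needs $t^2/n\to0$. The first leaves an error of order $1/t^2$ per citizen, and these errors add up to much less than $t$ when $n/t^3\to0$.

\section{Why the Ballot Must Be Round}\label{sec:round}

\subsection{Finite Ballots}

With two alternatives, the unit sphere of $H$ consists of two points, and our proof applies with just those two ballots. With three or more, no finite number of ballots is enough.

\begin{theorem}\label{thm:finite}
Let $m\ge3$ and $K\ge1$.
\begin{enumerate}
\item[(a)] For every $n$, a rule that offers each citizen at most $K$ ballots has worst-case loss at least $K^{-1/(m-2)}/(48m)$. If the rule is anonymous, this loss occurs in a symmetric equilibrium of an electorate with $F_1=\dots=F_n$.
\item[(b)] There are scoring rules with at most $K$ ballots whose worst-case loss is at most $CK^{-1/(m-2)}+o(1)$ as $n\to\infty$, where $C$ depends only on $m$.
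\end{enumerate}
\end{theorem}

Part (a) allows the rule to be random, to treat citizens differently, and to depend on $n$ and $G$. It rules out every method of counting rankings, including runoff and Condorcet methods, as well as approval voting. It is a worst-case statement: the electorate that defeats the rule may vary with $n$.

The reason is dimensional. Up to a constant, utilities have $m-1$ dimensions. A citizen's behavior depends only on which ballot is best for her and on one number, the value of casting it. Turnout thus measures one dimension, and $K$ ballots must cover the other $m-2$. As in the two towns, we can alter the electorate along the unmeasured dimensions without disturbing the equilibrium. Part (b) matches the bound by spreading $K$ ballots over the sphere and choosing $t$ as a function of $n$, $K$ and $g$.

\subsection{Other Shapes}

A continuum of ballots does not suffice either. Call $B$ \emph{neutral} if it is invariant under permutations of the alternatives, and normalize its scale so that $\max_{b\in B}|b|=1$.

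\begin{theorem}\label{thm:shape}
Let $B$ be neutral and normalized. The scoring rules $(B,n^{2/5})$ are utilitarian if and only if $B$ contains every unit vector of $H$.
\end{theorem}

For instance, letting voters give each alternative any score in an interval fails when $m\ge3$. Under any ballot set, a citizen's expected ballot is proportional to her best ballot times its value. The tally tracks average utility only if this product is linear in her utilities, and that forces the boundary of the ballot set's convex hull to be an ellipsoid. Neutrality makes the ellipsoid a sphere.

\section{Extensions}\label{sec:ext}

\subsection{Unequal Costs}

Turnout measures stakes in units of voting costs. When costs differ systematically, the election favors those who find it easy to vote, as it does with two alternatives. Suppose that the pairs $(u_i,c_i)$ are independent across citizens and that, given $u_i=u$, the cost $c_i$ has distribution function $G_i(\cdot\mid u)$.

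\begin{proposition}\label{prop:weights}
Suppose that $G_i(c\mid u)/c\to g_i(u)$ as $c\downarrow0$, uniformly in $n$, $i$ and $u$, and that $g_i(u)\le g$ for some constant $g>0$. Then the loss of spherical voting, computed with $\frac1n\sum_i\E[g_i(u_i)u_i]$ in place of $\bar u$, tends to zero uniformly over equilibria.
\end{proposition}

\subsection{Aggregate Uncertainty}

Under Assumption \ref{as:ind}, a citizen's utilities tell her nothing about her influence. We now show that no rule can repair the distortion that arises when they do.

Let $m=2$ and let costs be uniform on $[0,1]$, independently of everything else. A citizen's \emph{stake} is $u_{i1}-u_{i2}$. Type $0$ has stake zero, and types $l=1,\dots,k$ have nonzero stakes $v_l$. An unobserved state $\theta\in\R^k$ is drawn from a continuously differentiable density $f$ whose support is a compact subset of $\{\theta:\theta_l>0\text{ for all }l,\ \sum_l\theta_l<1\}$. Given $\theta$, citizens are independently of type $l$ with probability $\theta_l$, and otherwise of type $0$. If alternative $1$ wins with probability $Q(\theta)$ in state $\theta$, the loss is
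\[
\E\big[\max\{v\cdot\theta,0\}-Q(\theta)\,v\cdot\theta\big].
\]
A citizen of type $l$ has posterior density $\theta_lf(\theta)/\E\theta_l$. Under this posterior, the density of a utilitarian tie is
\[
\phi_l:=\frac1{|v|\,\E\theta_l}\int_{\{v\cdot\theta=0\}}\theta_lf(\theta)\,dS,
\]
where $dS$ is surface measure.

\begin{theorem}\label{thm:agg}
Suppose that $\phi_j\ne\phi_l$ for two types with $v_jv_l>0$. Then there is $\ell>0$ such that, for every $n$, every equilibrium of every rule has loss at least $\ell$.
\end{theorem}

Here the designer may know $f$ and may choose the equilibrium. The hypothesis is easy to satisfy. Take $v=(\frac12,1,-1)$, and let $f$ put half of its mass in a small bump around the tie state $(0.2,0.1,0.2)$ and half in one around $(0.2,0.3,0.2)$. Then $\phi_1/\phi_2$ is close to $2$.

Of two types on the same side, the one that considers a tie more likely turns out more than its stake warrants. A utilitarian rule would have to discount that type's ballots. But that type would then cast the ballots of the other.

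\section{Conclusion}\label{sec:conc}

The utilitarian property of costly voting does not depend on there being two alternatives. It depends on the ballot recording the direction of a citizen's preferences while her turnout records their length. Two alternatives allow only two directions, so an ordinary ballot does the job. With more alternatives, it takes a sphere.

As in other pivotal-voter models, turnout is a vanishing share of the population, and the head starts need not be small relative to it. We do not know whether an anonymous rule can be utilitarian with no randomization beyond the breaking of exact ties. We also leave open the best rate of convergence in $n$, and the least attainable loss under aggregate uncertainty.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arzumanyan, M. and M. K. Polborn (2017): ``Costly Voting with Multiple Candidates under Plurality Rule,'' \emph{Games and Economic Behavior}, 106, 38--50.

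B\"orgers, T. (2004): ``Costly Voting,'' \emph{American Economic Review}, 94, 57--66.

Eguia, J. X., N. Immorlica, S. P. Lalley, K. Ligett, G. Weyl, and D. Xefteris (2023): ``Efficiency in Collective Decision-Making via Quadratic Transfers,'' arXiv:2301.06206.

Glicksberg, I. L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.

Goeree, J. K. and J. Zhang (2017): ``One Man, One Bid,'' \emph{Games and Economic Behavior}, 101, 151--171.

Gr\"uner, H. P. and T. Tr\"oger (2019): ``Linear Voting Rules,'' \emph{Econometrica}, 87, 2037--2077.

Hylland, A. and R. Zeckhauser (1980): ``A Mechanism for Selecting Public Goods When Preferences Must Be Elicited,'' Working Paper, Harvard University.

Krishna, V. and J. Morgan (2011): ``Overcoming Ideological Bias in Elections,'' \emph{Journal of Political Economy}, 119, 183--211.

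Krishna, V. and J. Morgan (2015): ``Majority Rule and Utilitarian Welfare,'' \emph{American Economic Journal: Microeconomics}, 7, 339--375.

Lalley, S. P. and E. G. Weyl (2018): ``Quadratic Voting: How Mechanism Design Can Radicalize Democracy,'' \emph{AEA Papers and Proceedings}, 108, 33--37.

Ledyard, J. O. (1984): ``The Pure Theory of Large Two-Candidate Elections,'' \emph{Public Choice}, 44, 7--41.

Mandal, D., N. Shah, and D. P. Woodruff (2020): ``Optimal Communication-Distortion Tradeoff in Voting,'' \emph{Proceedings of the 21st ACM Conference on Economics and Computation}, 795--813.

Milgrom, P. R. and R. J. Weber (1985): ``Distributional Strategies for Games with Incomplete Information,'' \emph{Mathematics of Operations Research}, 10, 619--632.

Myatt, D. P. (2015): ``A Theory of Voter Turnout,'' Working Paper, London Business School.

Myerson, R. B. (2002): ``Comparison of Scoring Rules in Poisson Voting Games,'' \emph{Journal of Economic Theory}, 103, 219--251.

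Palfrey, T. R. (1989): ``A Mathematical Proof of Duverger's Law,'' in \emph{Models of Strategic Choice in Politics}, ed.\ by P. C. Ordeshook, University of Michigan Press.

Weyl, E. G. (2017): ``The Robustness of Quadratic Voting,'' \emph{Public Choice}, 172, 75--107.

Xefteris, D. (2019): ``Strategic Voting When Participation Is Costly,'' \emph{Games and Economic Behavior}, 116, 122--127.

\endgroup

\appendix
\section{Appendix}

Appendix \ref{app:pre} proves existence and collects the properties of scoring rules that we need. Appendices \ref{app:main}, \ref{app:round} and \ref{app:ext} prove the results of Sections \ref{sec:main}, \ref{sec:round} and \ref{sec:ext}. The letter $C$ denotes a constant that depends only on $m$ and may change from line to line.

\subsection{Preliminaries}\label{app:pre}

\subsubsection{Proof of Proposition \ref{prop:exist}}

A Bayesian game with compact metric type and action spaces, continuous payoffs and independent types has an equilibrium (Milgrom and Weber, 1985). This gives the first claim.

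For the second, let $\tau$ be a distribution on the finite set of actions, and suppose that all other citizens act according to $\tau$. A distribution $\tau'$ is generated by some best response if and only if, for every set $S$ of actions, $\tau'(S)$ is at most the probability that some action in $S$ is optimal. That probability is upper semicontinuous in $\tau$. The best-response correspondence therefore has nonempty convex values and a closed graph, and Kakutani's theorem gives a symmetric equilibrium. \qed

\subsubsection{Head Starts}

For $x\in\R^m$, let $q_a(x)$ be the probability that $a$ maximizes $x_a+\xi_a$. Let $\chi$ and $\Phi$ be the density and distribution function of the uniform law on $[0,1]$. For $a\ne j$, define
\[
p_{aj}(x):=\int\chi(z-x_a)\,\chi(z-x_j)\prod_{k\ne a,j}\Phi(z-x_k)\,dz\in[0,1].
\]
Define the symmetric matrix $J(x)$ by $(J(x)u)_a:=\sum_{j\ne a}p_{aj}(x)(u_a-u_j)$. Its range lies in $H$.

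\begin{lemma}\label{lem:lottery}
\begin{enumerate}
\item[(a)] The map $q$ has Jacobian $J$, which is bounded and Lipschitz. On $H$, $J(0)$ is $m/(m-1)$ times the identity.
\item[(b)] If $x_j<\max_kx_k-1$, then $p_{aj}(x)=0$ for all $a\ne j$.
\item[(c)] If $x_a\ge\max_kx_k-1+\gamma$ with $\gamma\in(0,1)$, then $p_{aj}(x)\ge\frac{\gamma^{m-1}}{m-1}\,q_j(x)$ for all $j\ne a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $q_j(x)=\int\chi(z-x_j)\prod_{k\ne j}\Phi(z-x_k)\,dz$, so $\partial q_j/\partial x_a=-p_{aj}$ for $a\ne j$. Since $\sum_jq_j=1$, we get $\partial q_a/\partial x_a=\sum_{j\ne a}p_{aj}$. Moving one coordinate of $x$ by $s$ changes $p_{aj}$ by at most $2|s|$. Finally, $p_{aj}(0)=\int_0^1z^{m-2}dz=1/(m-1)$.

(b) The integrand of $p_{aj}$ vanishes unless $\max_kx_k\le z\le x_j+1$.

(c) Suppose that $x_j\le x_a$. Wherever $\chi(z-x_j)>0$, we have $z-x_a\le1$ and hence $\Phi(z-x_a)\le\chi(z-x_a)$. So $q_j(x)\le p_{aj}(x)$. Suppose instead that $x_j>x_a$, and take $z=\max_kx_k+s$ with $s\in[0,\gamma]$. Then $z-x_a$ and $z-x_j$ lie in $[0,1]$, and $\Phi(z-x_k)\ge s$ for all $k$. So $p_{aj}(x)\ge\int_0^\gamma s^{m-2}ds=\gamma^{m-1}/(m-1)$, while $q_j(x)\le1$.
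\end{proof}

\subsubsection{The Value of a Ballot}

Fix a scoring rule $(B,t)$ and any strategy profile. Write
\[
X:=\frac1t\sum_ib_i,\qquad X_{-i}:=X-\frac{b_i}t,\qquad P_{aj}:=\E\,p_{aj}(X),\qquad L:=\E J(X).
\]
The vector of winning probabilities is $Q=\E\,q(X)$. Since $X_{-i}$ is independent of $i$'s type, her gross gain from casting $b$ when her utilities are $u$ is
\[
D_i(u,b):=u\cdot\E\big[q(X_{-i}+b/t)-q(X_{-i})\big].
\]
Let $V_i(u):=\max\{0,\max_{b\in B}D_i(u,b)\}$.

\begin{lemma}\label{lem:gain}
There is $C_0$, depending only on $m$, such that the following hold for all $i$ and all $u\in[0,1]^m$. First, $|Lu|\le C_0$ and $V_i(u)\le C_0/t$. Second, the function $b\mapsto tD_i(u,b)-b\cdot Lu$ vanishes at $b=0$ and is $(C_0/t)$-Lipschitz on the unit ball.
\end{lemma}

\begin{proof}
The gradient of $tD_i(u,\cdot)$ at $b$ is $\E[J(X_{-i}+b/t)]u$, and $|X_{-i}+b/t-X|\le2/t$. Both claims follow from Lemma \ref{lem:lottery}(a).
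\end{proof}

\subsection{Proofs for Section \ref{sec:main}}\label{app:main}

We treat the sphere and its finite approximations together. For $\delta\in[0,1]$, call $B$ \emph{$\delta$-spherical} if every unit vector of $H$ is within $\delta$ of a unit vector in $B$. Put
\[
\varepsilon:=\delta+\frac1t,\qquad\kappa:=\frac{gn}{t^2},\qquad\bar\omega:=\omega(C_0/t).
\]

\begin{lemma}\label{lem:linear}
Let $B$ be $\delta$-spherical. In any equilibrium, for every $i$ and almost every $u$, citizen $i$ votes with probability $g\rho_i(u)V_i(u)$, and
\[
\E[b_i\mid u_i=u]=\frac gt\,\rho_i(u)\big(Lu+e_i(u)\big),
\]
where $|\rho_i(u)-1|\le\bar\omega$ and $|e_i(u)|\le C\varepsilon$.
\end{lemma}

\begin{proof}
Fix $i$ and $u$, and write $w=Lu\in H$, $V=V_i(u)$ and $D=D_i(u,\cdot)$. Let $\hat w=w/|w|$, or any unit vector of $H$ if $w=0$. Choose a unit vector $b'\in B$ with $|b'-\hat w|\le\delta$. For $|b|\le1$,
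\begin{equation}\label{eq:cos}
b\cdot w\le|w|\left(1-\tfrac12|b-\hat w|^2\right),\quad\text{with equality if }|b|=1.
\end{equation}
Together with Lemma \ref{lem:gain}, this gives
\begin{equation}\label{eq:value}
|w|\left(1-\tfrac12\delta^2\right)-C_0/t\le tV\le|w|+C_0/t.
\end{equation}

Suppose that $V=0$. Costs are almost surely positive, so the citizen abstains. By \eqref{eq:value}, $|w|\le2C_0/t$. Take $\rho_i(u)=1$ and $e_i(u)=-w$.

Suppose that $V>0$. The citizen votes with a probability $r\in[G(V-),G(V)]$, and she casts only maximizers of $D$. Put $\rho_i(u)=r/(gV)$. Since $V\le C_0/t$, we have $|\rho_i(u)-1|\le\bar\omega$. Let $b$ be any maximizer and let $s=|b-\hat w|$. By \eqref{eq:cos} and Lemma \ref{lem:gain},
\[
0\le tD(b)-tD(b')\le\tfrac12|w|(\delta^2-s^2)+\frac{C_0}t(s+\delta).
\]
If $s>\delta$, dividing by $s+\delta$ gives $|w|s\le|w|\delta+2C_0/t$. This inequality is trivial if $s\le\delta$. Combining it with \eqref{eq:value} and $|w|\le C_0$,
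\[
|tVb-w|\le\big|tV-|w|\big|+|w|s\le C\varepsilon .
\]
The same bound holds for her mean ballot $\bar b$ conditional on voting. Her expected ballot is $r\bar b=(g/t)\rho_i(u)\,tV\bar b$, which has the stated form.
\end{proof}

\begin{lemma}\label{lem:key}
There are $c_0\in(0,1)$ and $C$, depending only on $m$, with the following property. If $B$ is $\delta$-spherical and
\[
\kappa\ge1,\qquad\bar\omega\le1,\qquad\kappa\varepsilon\le c_0,\qquad\kappa e^{-c_0t/\kappa}\le c_0,
\]
then the worst-case loss of $(B,t)$ is at most $C/\kappa+2\bar\omega$.
\end{lemma}

\begin{proof}
Fix an electorate and an equilibrium. Let $x:=\E X\in H$ and $\tilde u:=\frac1n\sum_i\E[\rho_i(u_i)u_i]$. Since $\rho_i\in[0,2]$, we have $\tilde u\in[0,2]^m$, and summing Lemma \ref{lem:linear} over citizens gives
\begin{equation}\label{eq:mean}
|x-\kappa L\tilde u|\le C\kappa\varepsilon .
\end{equation}

Set $\gamma:=1/(10m)$. Call the tally \emph{typical} if $|X_a-x_a|\le\gamma$ for all $a$, and let $\eta$ be the probability that it is not. Each citizen votes with probability at most $2gC_0/t$. So $X_a$ is a sum of independent terms, each bounded by $1/t$ in absolute value, whose variances sum to at most $2C_0\kappa/t$. By Bernstein's inequality and $\kappa\ge1$,
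\[
\eta\le2m\exp\left(-\frac{\gamma^2}{4C_0\kappa/t+4\gamma/(3t)}\right)\le2m\,e^{-c_1t/\kappa}
\]
for some $c_1>0$ that depends only on $m$. If $c_0\le c_1$, then $\kappa\eta\le2mc_0$. We choose $c_0\le c_1$ so small that
\begin{equation}\label{eq:small}
\kappa(2m\eta+C\varepsilon)\le\gamma,
\end{equation}
where $C$ is the constant in \eqref{eq:mean}.

\medskip\noindent\emph{Step 1: $M:=\max_ax_a<1-4\gamma$.} Consider any $j$ with $x_j<M-1-2\gamma$. When the tally is typical, $X_j<\max_aX_a-1$. Lemma \ref{lem:lottery}(b) then gives $P_{aj}\le\eta$ for all $a\ne j$, so $|(L\tilde u)_j|\le2m\eta$. By \eqref{eq:mean} and \eqref{eq:small}, $x_j\ge-\gamma$. Hence every alternative satisfies
\[
x_j\ge\min\{-\gamma,\;M-1-2\gamma\}.
\]
If $M\ge1-4\gamma$, then all coordinates of $x$ are at least $-6\gamma$. Their sum is then at least $1-4\gamma-6(m-1)\gamma>0$, which contradicts $x\in H$.

\medskip\noindent\emph{Step 2: The best alternative is in contention.} Let $a$ maximize $\tilde u_a$. Then
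\[
(L\tilde u)_a=\sum_{j\ne a}P_{aj}(\tilde u_a-\tilde u_j)\ge0,
\]
so $x_a\ge-\gamma$ by \eqref{eq:mean} and \eqref{eq:small}. When the tally is typical, $X_a\ge-2\gamma$, and $\max_kX_k\le1-3\gamma$ by Step 1. Lemma \ref{lem:lottery}(c) therefore applies to $X$. Taking expectations, $Q_j\le CP_{aj}+\eta$ for all $j\ne a$.

\medskip\noindent\emph{Step 3: The loss is small.} By Step 2, then \eqref{eq:mean} and $x_a\le1$, and finally \eqref{eq:small},
\begin{equation}\label{eq:loss}
\sum_jQ_j(\tilde u_a-\tilde u_j)\le C(L\tilde u)_a+2m\eta\le C\left(\frac1\kappa+\varepsilon\right)+2m\eta\le\frac C\kappa .
\end{equation}
Each coordinate of $\tilde u$ is within $\bar\omega$ of the corresponding coordinate of $\bar u$. So the loss is at most $C/\kappa+2\bar\omega$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

Equilibria exist by Proposition \ref{prop:exist}. Let $B$ contain the unit sphere of $H$, so that $\delta=0$, and let $t=n^\alpha$ with $\frac13<\alpha<\frac12$. Then $\kappa=gn^{1-2\alpha}\to\infty$ and $\bar\omega\to0$, while $\kappa\varepsilon=\kappa/t=gn^{1-3\alpha}$ tends to zero at a polynomial rate. So Lemma \ref{lem:key} applies for all large $n$. Setting $\alpha=2/5$ gives the stated bound.

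For the claim about realized welfare, independence gives
\[
\E\max_a\Big|\frac1n\sum_iu_{ia}-\bar u_a\Big|\le\sqrt{\frac m{4n}} .
\]
A citizen votes only if her cost is at most $C_0/t$. The expected average payoff therefore falls short of the planner's by at most the loss plus $\sqrt{m/n}+C_0/t$. \qed

\subsection{Proofs for Section \ref{sec:round}}\label{app:round}

\subsubsection{Proof of Theorem \ref{thm:finite}}

\emph{Part (a).} Let $d=m-1\ge2$. In the \emph{reference electorate}, every citizen has utilities $(\frac12+y_1,\dots,\frac12+y_d,\frac12)$, with $y$ uniform on $[-\frac12,\frac12]^d$. Fix an equilibrium of this electorate, symmetric if the rule is anonymous, and let $Q$ be its vector of winning probabilities. Expectations below refer to the reference electorate.

\medskip\noindent\emph{Step 1: What behavior depends on.} Let $\Delta_{ib}\in\R^d$ be the change in the winning probabilities of the first $d$ alternatives when $i$ casts $b$ instead of abstaining. Her gross gain is $y\cdot\Delta_{ib}$. Let $\beta_i(y)$ be the first ballot, in a fixed order, that maximizes this gain, and let
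\[
T_i(y):=\big(\beta_i(y),\;y\cdot\Delta_{i\beta_i(y)}\big).
\]
For almost every $y$, the maximizing ballots are exactly those with $\Delta_{ib}=\Delta_{i\beta_i(y)}$. So her set of optimal actions is almost surely a function of $(T_i,c_i)$. Replace her strategy by the conditional distribution of her action given $(T_i,c_i)$. The new strategy is still optimal and generates the same distribution of actions. We may therefore assume that strategies depend only on $(T_i,c_i)$.

\medskip\noindent\emph{Step 2: $T_i$ does not locate $y$.} Let $\hat y_i:=\E[y\mid T_i]$ and $r:=\frac12(2K\sqrt d)^{-1/(d-1)}$. Fix a ballot $b$ and slice the cube by parallel hyperplanes orthogonal to $\Delta_{ib}$, or to any direction if $\Delta_{ib}=0$. On each slice, $\hat y_i$ is constant on $\{\beta_i=b\}$. So the points of the slice with $\beta_i=b$ and $|y-\hat y_i|\le r$ have $(d-1)$-dimensional volume at most $(2r)^{d-1}$. The cube has width at most $\sqrt d$ in every direction. By Fubini's theorem,
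\[
\Pr\big(|y-\hat y_i|\le r\big)\le K\sqrt d\,(2r)^{d-1}=\tfrac12 .
\]
Hence $\E|y-\hat y_i|\ge r/2$ for every $i$, and there is a coordinate $a\le d$ with
\[
\frac1n\sum_i\E|y_a-\hat y_{ia}|\ge\frac r{2d}.
\]

\medskip\noindent\emph{Step 3: Two electorates with the same equilibrium.} Let $s_i$ be the sign of $y_a-\hat y_{ia}$, and let $\psi_i:=\frac12(s_i-\E[s_i\mid T_i])$. Then
\[
|\psi_i|\le1,\qquad\E[\psi_i\mid T_i]=0,\qquad\E[\psi_iy_a]=\tfrac12\E|y_a-\hat y_{ia}| .
\]
Let $F_i^\pm$ have density $1\pm\psi_i$ with respect to the reference distribution. Under both, $T_i$ has its reference distribution, and so does $i$'s action. The vectors $\Delta_{ib}$ are thus unchanged. The same strategies are an equilibrium in both electorates, with the same $Q$.

Let $z:=\big(\frac1n\sum_i\E[\psi_iy],\,0\big)\in\R^m$. Average utilities in the two electorates are $(\frac12,\dots,\frac12)\pm z$. The two losses therefore sum to
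\[
\max_jz_j-\min_jz_j\ge z_a\ge\frac r{4d}.
\]
One of them is at least $r/(8d)$. Since $(2\sqrt d)^{1/(d-1)}\le3$, this is at least $K^{-1/(m-2)}/(48m)$. If the rule is anonymous, the construction is the same for every $i$.

\medskip\noindent\emph{Part (b).} The unit sphere of $H$ has dimension $m-2$. It therefore contains a set $B$ of at most $K$ points within $\delta:=C_1K^{-1/(m-2)}$ of each of its points, where $C_1$ depends only on $m$. If $\delta>c_0/2$, the trivial bound of $1$ on the loss is at most $2\delta/c_0$. Otherwise, let $\kappa=c_0/(2\delta)\ge1$ and $t=\sqrt{gn/\kappa}$. As $n\to\infty$, $\kappa$ is fixed and $t\to\infty$. Lemma \ref{lem:key} eventually applies and bounds the worst-case loss by $2C\delta/c_0+o(1)$. \qed

\subsubsection{Proof of Theorem \ref{thm:shape}}

Sufficiency was shown in the proof of Theorem \ref{thm:main}. For necessity, suppose that $B$ omits a unit vector of $H$.

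For $y\in H$, let $h(y):=\max_{b\in B}y\cdot b$. The permutations of any nonzero vector of $H$ sum to zero and span $H$. So $h(y)>0$ for $y\ne0$. Let $Y$ be the set of nonzero $y\in H$ at which the maximizer $b(y)$ is unique. This set has full measure, because the convex function $h$ is differentiable almost everywhere. For $y\in Y$, put $\zeta(y):=h(y)b(y)$. The map $\zeta$ commutes with permutations and with positive scalings, and $y\cdot\zeta(y)=h(y)^2$.

\medskip\noindent\emph{Step 1: A misleading population.} We claim that there are $y^1,\dots,y^k\in Y$ and positive weights $\alpha_l$ summing to one such that the $\zeta(y^l)$ span $H$ and
\[
\sum_l\alpha_l\zeta(y^l)=0,\qquad\sum_l\alpha_ly^l\ne0 .
\]
Suppose first that every linear relation among values of $\zeta$ also holds among their arguments. Then there is a linear map $\Lambda$ on the span of $\zeta(Y)$ with $\Lambda\zeta(y)=y$ for all $y\in Y$. It maps onto $H$, so it is an automorphism of $H$. Hence $h(y)^2=y\cdot\Lambda^{-1}y$ on $Y$, and by continuity on $H$. A permutation-invariant quadratic form on $H$ is a multiple of $|y|^2$, and the normalization of $B$ gives $h(y)=|y|$. But $h(y)=1$ for a unit vector $y$ only if $y\in B$. This contradicts our hypothesis.

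So some linear relation among the $\zeta(y^l)$ fails for the $y^l$. Add to it a large multiple of the sum over all permutations of each $y^l$. These sums vanish both for the $y^l$ and for their images under $\zeta$. All coefficients become positive, and the enlarged list has images spanning $H$. Normalizing the coefficients proves the claim. After a common rescaling of the $y^l$, we may assume that $u^l:=(\frac12,\dots,\frac12)+y^l$ lies in $[0,1]^m$.

\medskip\noindent\emph{Step 2: An exact equilibrium.} For $z=(z^1,\dots,z^k)\in H^k$, project $\alpha$ orthogonally onto $\{\alpha':\sum_l\alpha'_lz^l=0\}$. Let $\alpha(z)$ be this projection, rescaled to sum to one. Because the $\zeta(y^l)$ span $H$, there is $\eta>0$ such that the following hold whenever $|z^l-\zeta(y^l)|\le\eta$ for all $l$: $\alpha(z)$ is continuous in $z$ and positive, and $\bar y(z):=\sum_l\alpha_l(z)y^l$ is bounded away from zero.

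Let $\lambda=m/(m-1)$ and $t=n^{2/5}$. Let $\mathcal K_n$ be the set of tuples $\mu=(\mu^1,\dots,\mu^k)$ of probability measures on actions such that, for every $l$,
\[
\mu^l(B)\le\frac{2g\lambda h(y^l)}t
\qquad\text{and}\qquad
z^l(\mu):=\frac t{g\lambda}\int_Bb\,d\mu^l\ \text{ is within $\eta$ of }\zeta(y^l).
\]
This set is convex and weakly compact. For large $n$ it is nonempty, since $\mu^l$ may put mass $g\lambda h(y^l)/t$ on $b(y^l)$ and the rest on abstention.

Given $\mu\in\mathcal K_n$, let each citizen independently have utilities $u^l$ with probability $\alpha_l(z(\mu))$ and then act according to $\mu^l$. By construction $\E X=0$, and $\E|X|^2=O(n/t^3)\to0$. So $L\to J(0)$. By Lemmas \ref{lem:lottery}(a) and \ref{lem:gain}, $tD_i(u^l,b)\to\lambda\,y^l\cdot b$, uniformly in $b$ and $\mu$.

The limit has the unique maximizer $b(y^l)$ on the compact set $B$. Hence all best ballots of type $l$ converge to $b(y^l)$, and $tV_i(u^l)\to\lambda h(y^l)>0$, uniformly in $\mu$. Writing $V=V_i(u^l)$, the best responses of type $l$ generate exactly the measures that give $B$ a mass in $[G(V-),G(V)]$ and concentrate that mass on best ballots. By Assumption \ref{as:cost}, all tuples of such measures lie in $\mathcal K_n$ when $n$ is large.

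This correspondence from $\mathcal K_n$ to itself has nonempty convex values and a closed graph. Such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point (Glicksberg, 1952). The fixed point $\mu$ is a symmetric equilibrium of the electorate with weights $\alpha(z(\mu))$.

\medskip\noindent\emph{Step 3: The loss.} In these equilibria $X\to0$ in probability, so $Q$ tends to the uniform lottery. Average utilities are $(\frac12,\dots,\frac12)+\bar y$, where $\bar y\in H$ is bounded away from zero. The loss is $\max_a\bar y_a-o(1)\ge|\bar y|/m-o(1)$, which does not tend to zero. \qed

\subsection{Proofs for Section \ref{sec:ext}}\label{app:ext}

\subsubsection{Proof of Proposition \ref{prop:weights}}

Repeat the proof of Lemma \ref{lem:linear} with $G_i(\cdot\mid u)$ in place of $G$, setting $\rho_i(u)=g_i(u)/g$ when $V_i(u)=0$. The same formula holds, now with $\rho_i(u)=g_i(u)/g+o(1)$ uniformly. In particular, $\rho_i\in[0,2]$ for large $n$. This is the only property of $\rho_i$ used to derive \eqref{eq:loss}, and the conditions on $\kappa$, $\varepsilon$ and $t$ hold as in the proof of Theorem \ref{thm:main}. Since $g\tilde u=\frac1n\sum_i\E[g_i(u_i)u_i]+o(1)$, the claim follows from \eqref{eq:loss}. \qed

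\subsubsection{Proof of Theorem \ref{thm:agg}}

Fix any $n$, any rule and any equilibrium. Type $0$ abstains almost surely. Let $r_{il}$ be the probability that citizen $i$ votes when her type is $l$. Costs are uniform on $[0,1]$ and gains are at most one. So $r_{il}$ equals her largest gross gain from voting if that gain is positive, and it is zero otherwise.

Let $\nu_{il}$ be the distribution of her ballot conditional on voting, chosen arbitrarily if $r_{il}=0$. Let $I_{il}(\theta)$ be the increase in the probability that alternative $1$ wins in state $\theta$ when she draws a ballot from $\nu_{il}$ instead of abstaining. Given $\theta$, actions are independent. Citizen $i$ draws from $\nu_{il}$ with probability $\theta_lr_{il}$ and otherwise abstains. So $Q$ is a polynomial in $\theta$, and
\[
\partial_lQ(\theta)=\sum_ir_{il}I_{il}(\theta).
\]
Type $j$ is free to draw her ballot from $\nu_{il}$. Therefore
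\[
\frac{v_j}{\E\theta_j}\,\E[\theta_jI_{il}(\theta)]\le r_{ij},
\]
with equality if $l=j$ and $r_{ij}>0$. Multiplying by $r_{il}$ and summing over $i$,
\[
\Gamma_{jl}:=\frac{v_j}{\E\theta_j}\,\E[\theta_j\partial_lQ(\theta)]\le\sum_ir_{ij}r_{il},
\]
with equality if $l=j$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:cs}
\Gamma_{jl}\le\sqrt{\Gamma_{jj}\Gamma_{ll}} .
\end{equation}

Suppose that the loss tends to zero along some sequence of population sizes, rules and equilibria. The loss equals $\E\big[|v\cdot\theta|\,|Q(\theta)-\mathbf 1\{v\cdot\theta>0\}|\big]$. So, along a subsequence, $Q\to\mathbf 1\{v\cdot\theta>0\}$ almost everywhere on $\{f>0\}$. Because $f$ is nonnegative and differentiable, $\partial_l(\theta_jf)$ vanishes wherever $f$ does. Integration by parts, dominated convergence and the divergence theorem give, for all $j$ and $l$,
\[
\Gamma_{jl}=-\frac{v_j}{\E\theta_j}\int Q\,\partial_l(\theta_jf)\,d\theta\ \longrightarrow\ -\frac{v_j}{\E\theta_j}\int_{\{v\cdot\theta>0\}}\partial_l(\theta_jf)\,d\theta=v_jv_l\phi_j .
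\]
Label the two types in the theorem so that $\phi_j>\phi_l$. Since $v_jv_l>0$, the limit of \eqref{eq:cs} is $\phi_j\le\sqrt{\phi_j\phi_l}$, a contradiction. \qed

\end{document}
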